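\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hn}[1]{\llbracket #1\rrbracket}

\title{A short proof of global well-posedness for the 1d compressible
Navier--Stokes system with rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Ha, Hu and Nguyen proved that the 1d compressible Navier--Stokes system is
globally well-posed for small perturbations of a constant state with specific volume in
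$L^1\cap BV$ and velocity in $W^{2\gamma,1}$. For the polytropic ideal gas, the velocity is
also in $L^2$ and the temperature is in
$\dot W^{-\frac23,\frac65}\cap\dot W^{2\gamma-1,1}$. Their proof joins an end-point local
theory in $BV$ to the global theorems of Liu--Yu and Wang--Yu--Zhang. We give a short proof
that needs neither part. One contraction in $L^1\cap L^\infty$, around the constant
coefficient linearization, produces the solution and its decay for all times. The $BV$ bound
then follows from an ordinary differential equation.
\end{abstract}

\section{Introduction}

In Lagrangian mass coordinates, a viscous heat-conducting gas on the line obeys
\begin{equation}\label{cons}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\Big(\frac{\mu u_x}{v}\Big)_x,\\
&\Big(e+\frac{u^2}2\Big)_t+(pu)_x=\Big(\frac{\kappa\theta_x+\mu uu_x}{v}\Big)_x .
\end{aligned}\right.
\end{equation}
The functions $v,u,\theta,p,e$ are the specific volume, velocity, temperature, pressure and
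internal energy, and $\mu,\kappa$ are positive constants. Our aim is a short proof of the
theorems of Chen, Ha, Hu and Nguyen \cite{CHHN} on solutions that start from a rough
perturbation of a constant state.

The global theory for regular data goes back to Kanel' \cite{Kanel} and
Kazhikhov--Shelukhin \cite{KS}. Discontinuous solutions were studied by Hoff
\cite{Hoff87,Hoff91}. Zeng \cite{Zeng} and Liu--Zeng \cite{LZ} described the Green's function
of the linearized system and used it to find the large time behavior of smooth solutions.
Recently Danchin \cite{Dan} treated the barotropic system in critical Besov spaces, as a
perturbation of its linearization. His velocities may have negative regularity, but his
specific volume is continuous.

Two models are considered here. The isentropic system is
\begin{equation}\label{isen}
v_t-u_x=0,\qquad u_t+(p(v))_x=\Big(\frac{\mu u_x}{v}\Big)_x,\qquad
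p(v)=Av^{-\nu},\quad A,\nu>0 .
\end{equation}
For the polytropic ideal gas, $p=K\theta/v$ and $e=\cc\theta$ with $K,\cc>0$, and
\eqref{cons} becomes
\begin{equation}\label{full}
\left\{\begin{aligned}
&v_t-u_x=0,\qquad u_t+\Big(\frac{K\theta}{v}\Big)_x=\Big(\frac{\mu u_x}{v}\Big)_x,\\
&\cc\theta_t+\frac{K\theta}{v}u_x-\frac{\mu}{v}u_x^2=\Big(\frac{\kappa\theta_x}{v}\Big)_x .
\end{aligned}\right.
\end{equation}
For data that are small in $L^1\cap BV$, global well-posedness and decay were proved by
Liu--Yu \cite{LY} for \eqref{isen} and by Wang--Yu--Zhang \cite{WYZ} for \eqref{full}. Both
works construct the heat kernel for a $BV$ conductivity and combine it with pointwise bounds
for the Green's function. See \cite{WZ,LWY} for later uses of this method. Building on the
local theory of \cite{CHN}, the paper \cite{CHHN} allows much rougher $u_0$ and $\theta_0$. It
shows that the solution enters $L^1\cap BV$ after a short time, and then applies \cite{LY,WYZ}.

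We use the function spaces of \cite{CHHN}. For $0<s<1$,
\[
\|g\|_{\dot W^{s,q}}^q=\iint_{\R^2}\frac{|g(x)-g(y)|^q}{|x-y|^{1+sq}}\,dx\,dy,\qquad
\|f\|_{\dot W^{s-1,q}}=\inf\{\|g\|_{\dot W^{s,q}}:\ g_x=f\},
\]
$W^{s,q}=L^q\cap\dot W^{s,q}$, and $\|\cdot\|_{BV}$ is the total variation. We write
$\|\cdot\|_q$ for the norm of $L^q(\R)$, and $L^q_\tau=L^q((0,\tau)\times\R)$.

By a \emph{solution} we mean a distributional solution for $t>0$, with $v>0$, that tends to
the data in distributions as $t\to0$ and has the following property. For some $\delta>0$,
\begin{equation}\label{class}
\|(v,v^{-1})\|_\infty+\|(v-1,u)\|_1+t^{\frac12-\delta}\|(u_x,\theta-1)\|_1
+t^{1-\delta}\big(\|u_x\|_\infty+\|\theta_x\|_1\big)+t^{\frac32}\|\theta_x\|_\infty
\end{equation}
is bounded on bounded time intervals. For \eqref{isen} the terms with $\theta$ are omitted.
For \eqref{full} we also ask that
\begin{equation}\label{class2}
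u_x,\ \theta-1\in L^2_\tau,\qquad \theta_x\in L^{6/5}_\tau\qquad\text{for all }\tau<\infty .
\end{equation}
The solutions considered in \cite{CHHN} have these properties with $\delta=\gamma$. Unlike the
uniqueness class used there, this one involves neither smallness nor H\"older continuity in time.

\begin{theorem}\label{thm1}
Let $0<\gamma<\frac12$. There is $\varepsilon_0>0$ such that, if
\[
M_1:=\|v_0-1\|_{L^1\cap BV}+\|u_0\|_{W^{2\gamma,1}}\le\varepsilon_0,
\]
then \eqref{isen} has exactly one global solution with data $(v_0,u_0)$. For all $t>0$, the
function $V=(v-1,u)$ satisfies
\begin{equation}\label{est1}
\|V(t)\|_{L^1\cap BV}+\sqrt{1+t}\,\|V(t)\|_\infty+\sqrt t\,\|u_x(t)\|_\infty
\lesssim(1+t^{\gamma-\frac12})M_1 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $0<\gamma<\frac12$. There is $\varepsilon_1>0$ such that, if
\[
M_2:=\|v_0-1\|_{L^1\cap BV}+\|u_0\|_{W^{2\gamma,1}\cap L^2}
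+\|\theta_0-1\|_{\dot W^{-\frac23,\frac65}\cap\dot W^{2\gamma-1,1}}\le\varepsilon_1,
\]
then \eqref{full} has exactly one global solution with data $(v_0,u_0,\theta_0)$. For all
$t>0$, the function $V=(v-1,u,\theta-1)$ satisfies
\begin{equation}\label{est2}
\|V(t)\|_{L^1\cap BV}+\sqrt{1+t}\,\|V(t)\|_\infty+\sqrt t\,\|(u_x,\theta_x)(t)\|_\infty
\lesssim(1+t^{\gamma-1})M_2 .
\end{equation}
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{CHHN}, where $\gamma\le\frac1{100}$,
$1\le\nu<\mathrm e$, and the factor on the right is $1+1/t$.

The proof is short for three reasons.

First, the $BV$ norm need not take part in the construction. The identity
$(\mu(\log v)_x-u)_t=p_x$ is a damped ordinary differential equation for $(\log v)_x$. It
bounds $\|v\|_{BV}$ by the $L^1$ norms of $u$ and $\theta_x$. So the estimate
$u_x\in L^1_tBV_x$, which is the main difficulty in \cite{CHHN}, is not needed. Everything
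except the bound on $\|v\|_{BV}$ holds if $v_0-1$ is only small in $L^1\cap L^\infty$.

Second, the norm $\|f\|_1+\sqrt t\|f\|_\infty$ describes both the smoothing as $t\to0$ and the
decay as $t\to\infty$. A single contraction on $(0,\infty)$ therefore suffices. It requires
only $L^1$ and $L^\infty$ bounds for the constant coefficient Green's function, and no heat
kernel with rough coefficients.

Third, with the total energy as unknown, every nonlinear term is an $x$-derivative, and one
linear lemma serves both systems. The hypothesis $\theta_0-1\in\dot W^{-2/3,6/5}$ is used only
afterwards, to obtain \eqref{class2} and the initial value of $\theta$.

The ingredients have a history. Weighted H\"older norms in time are used for this problem in
\cite{CHN,CHHN}, and Lemma \ref{heat} is a form of classical H\"older maximal regularity
\cite{Lun}. The exponents $6,2,\frac65$ in Section \ref{sec4} also come from \cite{CHN}.
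Lemma \ref{green} is a weak version of the description of the Green's function in
\cite{Zeng,LZ}, and rests on the Shizuta--Kawashima condition \cite{SK}. Conserved variables
are standard in the large time theory \cite{LZ,WYZ}. The identity for $(\log v)_x$ is that of
Kanel' \cite{Kanel}, and the same mechanism gives the decay of jumps in Hoff's work
\cite{Hoff91}. What we add is a way of combining them. The only results quoted without proof
are textbook facts: perturbation of simple eigenvalues, the $L^q$ estimate for the heat
equation, Sobolev embeddings, and the Lions--Magenes lemma.

Section \ref{sec2} contains the linear estimate, Lemma \ref{main}. Theorem \ref{thm1} is proved
in Section \ref{sec3} and Theorem \ref{thm2} in Section \ref{sec4}.

\section{The main linear lemma and its proof}\label{sec2}

Constants may depend on $\gamma$ and on the physical parameters, and $c$ denotes a small
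positive constant. Let $H(t,x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $H_\lambda(t)=H(\lambda t)$. Put
\[
|f|_t=\|f\|_1+\sqrt t\,\|f\|_\infty\quad(t>0),\qquad |f|_0=\|f\|_1 .
\]
Then $|\partial_x^lH_\lambda(t)|_t\lesssim t^{-l/2}$. Since $\sqrt t\le\sqrt{t-s}+\sqrt s$,
Young's inequality gives
\begin{equation}\label{young}
|k*f|_t\le|k|_{t-s}\,|f|_s,\qquad 0\le s<t .
\end{equation}
A number $T\in(0,1]$ will be fixed in Lemma \ref{main}. Set
\[
m=m(t)=\min\{t,T\},\qquad \rho=\rho(t)=m^{\gamma-\frac12}\ge1,\qquad I_t=[t-m/2,\,t].
\]
For a function of $(t,x)$ define
\[
[f]_{q,t}=\sup_{s\in I_t}\|f(s)\|_q
+\sqrt m\sup_{s\ne s'\in I_t}\frac{\|f(s)-f(s')\|_q}{|s-s'|^{1/2}},\qquad
\hn{f}_t=[f]_{1,t}+\sqrt t\,[f]_{\infty,t}.
\]
The index $t$ is dropped when it is clear. We begin with an interior estimate for the heat
equation.

\begin{lemma}\label{heat}
Let $1\le q\le\infty$, $t'=t-m/2$ and $t_*=t-3m/4$. Suppose that
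\[
f(s)=H_\lambda(s-t_*)*f(t_*)+\int_{t_*}^s\partial_xH_\lambda(s-r)*g(r)\,dr,\qquad t_*<s\le t .
\]
Then, with a constant that depends only on $\lambda$,
\[
[f]_{q,t}+\sqrt m\,[f_x]_{q,t}\lesssim\|f(t_*)\|_q+\sqrt m\,\big([g]_{q,t}+[g]_{q,t'}\big).
\]
\end{lemma}

\begin{proof}
We have $m/2\le m(t')\le m$, so $[t_*,t]\subset I_{t'}\cup I_t$. After scaling and translating,
$\lambda=m=1$, $t_*=0$, and $I_t$ becomes $I=[\frac14,\frac34]$. Let $N$ be the norm of $g$ in
$C^{1/2}([0,\frac34];L^q)$. On $I$, every derivative of the first term of $f$ is
$O(\|f(0)\|_q)$ in $L^q$. The second term is $z_x$, where
\[
z(s)=\int_0^sH(r)*g(s-r)\,dr,\qquad z_{xx}=z_s-g .
\]
So it is enough to bound $z_x$ and $z_s$ by $CN$ in $C^{1/2}(I;L^q)$.

Take $\varphi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\mathbb Z}\varphi(2^jr)=1$ for $r>0$.
For $j\ge3$ define $z_j$ like $z$, with $k_j(r)=\varphi(2^jr)H(r)$ in place of $H(r)$. The
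kernel of $z-\sum_{j\ge3}z_j$ is smooth and vanishes for $r\le\frac18$, so every derivative of
this remainder is $O(N)$ in $L^q$. The kernels $k_j$ are supported in $r<\frac14$. Hence
$\partial_xz_j$ has norm $O(2^{-j/2}N)$ in $C^{1/2}(I;L^q)$, which is summable. For $l=1,2$ the
function $\partial_r^lk_j$ has integral zero in $r$. Therefore, for $s\in I$,
\[
\|\partial_s^lz_j(s)\|_q=\Big\|\int\partial_r^lk_j(r)*\big(g(s-r)-g(s)\big)dr\Big\|_q
\lesssim2^{j(l-\frac32)}N .
\]
Thus $\sum_j\partial_sz_j$ is $O(N)$ in $L^q$, and its increment between $s$ and $s'$ is at most
\[
CN\sum_j\min\{2^{-j/2},\,2^{j/2}|s-s'|\}\lesssim N|s-s'|^{1/2}.\qedhere
\]
\end{proof}

Let $d=\kappa/\cc$. The linearized system for $U=(a,u,w)$, with source $F=(0,F_1,F_2)$, is
\begin{equation}\label{lin}
\left\{\begin{aligned}
&a_t=u_x,\\
&u_t-\mu u_{xx}=\partial_xg_1, && g_1=F_1+Ka-Kw,\\
&w_t-d\,w_{xx}=\partial_xg_2, && g_2=F_2-Ku/\cc .
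\end{aligned}\right.
\end{equation}
In matrix form it reads $U_t+\sA U_x-\sB U_{xx}=F_x$, where
\[
\sA=\begin{pmatrix}0&-1&0\\-K&0&K\\0&K/\cc&0\end{pmatrix},\qquad
\sB=\operatorname{diag}(0,\mu,d).
\]
The \emph{reduced system} is obtained by deleting $w$, $F_2$ and the third row and column of
each matrix. All statements and proofs in this section apply to it with the same deletions.

Let $G(t)$ be the kernel with symbol $\exp(-it\xi\sA-t\xi^2\sB)$. The solution of \eqref{lin}
with data $U_0$ is
\begin{equation}\label{duh}
U(t)=G(t)*U_0+\int_0^t\partial_xG(t-s)*F(s)\,ds .
\end{equation}
Its components also satisfy $a(t)=a_0+\int_0^tu_x\,ds$ and
\begin{equation}\label{duh2}
\begin{aligned}
u&=H_\mu(t)*u_0+f_1,&\quad f_1(t)&=\textstyle\int_0^t\partial_xH_\mu(t-s)*g_1(s)\,ds,\\
w&=H_d(t)*w_0+f_2,&\quad f_2(t)&=\textstyle\int_0^t\partial_xH_d(t-s)*g_2(s)\,ds .
\end{aligned}
\end{equation}
We always have $U_0\in L^1+\partial_xL^1$ and $F\in L^1_\tau$, so these formulas amount to
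solving an ordinary differential equation for each $\xi$. They hold for every distributional
solution with data $U_0$ and $U,u_x,w_x\in L^1_\tau$. Indeed, $U(t)-U_0$ is then the
$x$-derivative of the time integral of an $L^1_\tau$ function, and we can take Fourier transforms.

\begin{lemma}\label{green}
Let $\beta=K/\mu$, $\sE=\operatorname{diag}(1,0,0)$, and let $\delta_0$ be the Dirac mass. There
is a constant matrix $\sQ$, whose third column is zero, such that
\[
G(t)=e^{-\beta t}\sE\,\delta_0+G_0(t),\qquad
\partial_xG(t)(\mathrm{Id}-\sE)=e^{-\beta t}\sQ\,\delta_0+G_1(t),
\]
with $|G_0(t)|_t\lesssim1+t^{-1/2}$ and $|G_1(t)|_t\lesssim t^{-1/2}$ for all $t>0$.
\end{lemma}

\begin{proof}
We use
\begin{equation}\label{carlson}
\|k\|_\infty\lesssim\|\hat k\|_1,\qquad \|k\|_1^2\lesssim\|\hat k\|_2\,\|\partial_\xi\hat k\|_2 .
\end{equation}
For the second inequality, apply Cauchy--Schwarz on $|x|\le R$ and on $|x|>R$, and optimize in
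$R$. Call a symbol \emph{negligible} if it and its $\xi$-derivative are
$O(e^{-ct}(1+\xi^2)^{-1})$. By \eqref{carlson}, its kernel satisfies both bounds of the lemma. We
split the two symbols by a smooth partition $1=\chi_1+\chi_2+\chi_3$ into small, intermediate
and large $|\xi|$. Below, $l\in\{0,1\}$ is the number of $x$-derivatives.

For the scalar product with weights $(K,1,\cc)$, the matrix $\sA$ is symmetric and $\sB$ is
symmetric and nonnegative. The eigenvalues $c_j$ of $\sA$ are simple: they are $0$ and
$\pm(K+K^2/\cc)^{1/2}$, or $\pm K^{1/2}$ for the reduced system. The kernel of $\sB$ is spanned
by the first basis vector, which is not an eigenvector of $\sA$.

\emph{Small frequencies.} Let $r_j$ be unit eigenvectors of $\sA$. By perturbation of simple
eigenvalues \cite[Chapter II]{Kato}, the matrix $\sA-i\xi\sB$ has eigenvalues $c_j-i\xi d_j(\xi)$
and eigenprojections $\sP_j(\xi)$, analytic near $0$, with $d_j(0)=\langle\sB r_j,r_j\rangle>0$. So
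\[
\widehat G=\sum_je^{-ic_jt\xi}\,e^{-t\xi^2d_j(\xi)}\sP_j(\xi).
\]
The first factor is a translation and does not change $|\cdot|_t$. The symbol
$\hat k=\chi_1\xi^le^{-t\xi^2d_j}\sP_j$ has compact support and satisfies
$|\hat k|\lesssim|\xi|^le^{-ct\xi^2}$ and
$|\partial_\xi\hat k|\lesssim(1+t)^{(1-l)/2}e^{-ct\xi^2}$. Then \eqref{carlson} gives
$|k|_t\lesssim(1+t)^{-l/2}$.

\emph{Intermediate frequencies.} Let $\xi\ne0$ and $(i\xi\sA+\xi^2\sB)r=\zeta r$ with $|r|=1$.
Then $\operatorname{Re}\zeta=\xi^2\langle\sB r,r\rangle$. This is positive, since otherwise
$\sB r=0$ and $r$ would be an eigenvector of $\sA$. By compactness and Cauchy's formula for the
exponential, $\chi_2\xi^l\widehat G$ is negligible.

\emph{Large frequencies.} Put $\omega=1/\xi$, so that
$\widehat G=\exp(-t\xi^2(\sB+i\omega\sA))$. For small $\omega$ the matrix $\sB+i\omega\sA$ has one
simple eigenvalue near $0$, with an analytic eigenprojection $\sP(\omega)$, $\sP(0)=\sE$. The other
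eigenvalues are near $\mu$ and $d$. The determinant is $\omega^2Kd$, or $\omega^2K$ for the
reduced system. Hence the small eigenvalue is $\omega^2\tilde\beta(\omega)$, with $\tilde\beta$
analytic and $\tilde\beta(0)=\beta$. Thus
\[
\widehat G=e^{-t\tilde\beta(\omega)}\sP(\omega)+\Psi(t\xi^2,\omega),\qquad
\Psi(s,\omega)=e^{-s(\sB+i\omega\sA)}(\mathrm{Id}-\sP(\omega)).
\]
By Cauchy's formula, $\Psi$ and its first derivatives are $O(e^{-cs})$. So
$\hat k=\chi_3\xi^l\Psi(t\xi^2,\omega)$ satisfies $|\hat k|\lesssim|\xi|e^{-ct\xi^2}$ and
$|\partial_\xi\hat k|\lesssim e^{-ct\xi^2}$, and \eqref{carlson} gives $|k|_t\lesssim t^{-1/2}$.

There remains $\chi_3e^{-t\tilde\beta(\omega)}\Pi(\omega)$, where $\Pi=\sP$ if $l=0$ and
$\Pi=i\omega^{-1}\sP(\omega)(\mathrm{Id}-\sE)$ if $l=1$. In both cases $\Pi$ is analytic at $0$.
Expand in $\omega$ and use $\omega=i(1+i\xi)^{-1}+O(\omega^2)$. Up to a negligible symbol we obtain
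\[
e^{-\beta t}\Pi(0)+\Pi_1(t)(1+i\xi)^{-1},\qquad |\Pi_1(t)|\lesssim e^{-ct}.
\]
The second term has kernel $\Pi_1(t)e^{-x}\mathbf 1_{x>0}$, which satisfies both bounds. The
first is the Dirac mass in the statement, with $\sQ=i\sP'(0)(\mathrm{Id}-\sE)$. Finally,
differentiating $\sP(\omega)(\sB+i\omega\sA)=\omega^2\tilde\beta(\omega)\sP(\omega)$ at $0$ gives
$\sP'(0)\sB=-i\sE\sA$. The third column of $\sE\sA$ is zero, hence so is that of $\sQ$.
\end{proof}

We can now define the norms for the data, the source and the solution:
\begin{align*}
\|U_0\|_D&=\|a_0\|_1+\|a_0\|_\infty+\|u_0\|_1
+\sup_{0<t\le1}t^{\frac12-\gamma}\big(\|\partial_xH(t)*u_0\|_1+\|H(t)*w_0\|_1\big),\\
\|F\|_Y&=\sup_{t>0}\rho^{-1}\big(\sqrt{1+t}\,\hn{F_1}+\sqrt t\,\hn{F_2}\big),
\end{align*}
and $\|U\|_X=N_a+N_u+N_w$, where
\[
N_a=\sup_{t>0}\big(\hn a+[a]_\infty\big),\quad
N_u=\sup_{t>0}\big(\hn u+\rho^{-1}\hn{u_x}\big),\quad
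N_w=\sup_{t>0}\rho^{-1}\big(\hn w+\sqrt m\,\hn{w_x}\big).
\]
The functions with $\|U\|_X<\infty$ form a Banach space $X$. The norm of $D$ is related to our
hypotheses by
\begin{equation}\label{data}
\|\partial_xH(t)*g\|_1\le\int|\partial_xH(t,y)|\,\|g(\cdot-y)-g\|_1\,dy
\lesssim t^{\gamma-\frac12}\|g\|_{\dot W^{2\gamma,1}} .
\end{equation}
Here we used that $\partial_xH$ has mean zero and
$|y|^{1+2\gamma}|\partial_xH(t,y)|\lesssim t^{\gamma-1/2}$.

\begin{lemma}[Main lemma]\label{main}
There is $T\in(0,1]$ such that the solution \eqref{duh} satisfies
\[
\|U\|_X\lesssim\|U_0\|_D+\|F\|_Y .
\]
\end{lemma}

\begin{proof}
Let $R=\|U_0\|_D+\|F\|_Y$. In this proof only the constants written $C_T$ may depend on $T$.

\emph{Step 1: the size of $U$.} Write $w_0=w_0'+\partial_xw_0''$, where $w_0'=H(1)*w_0$ and
$w_0''=-\int_0^1\partial_xH(t)*w_0\,dt$. Since
$\|\partial_xH(t)*w_0\|_1\lesssim t^{-1/2}\|H(t/2)*w_0\|_1\lesssim t^{\gamma-1}R$, both pieces are
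$O(R)$ in $L^1$. Insert this in \eqref{duh} and use Lemma \ref{green} and \eqref{young}. The Dirac
masses act only on $a_0$ and $F_1$, so
\[
|U(t)|_t\lesssim R\Big(1+t^{-\frac12}+\int_0^t\frac{\rho(s)\,ds}{\sqrt{t-s}\,\sqrt s}
+\int_0^te^{-\beta(t-s)}\sqrt{t/s}\;\rho(s)\,ds\Big).
\]
As $\rho(s)\le C_T+s^{\gamma-1/2}$, we get
\begin{equation}\label{size}
|U(t)|_t\le C_T(1+t^{-\frac12})R,\qquad t>0 .
\end{equation}

\emph{Step 2: we may assume $\|U\|_X<\infty$.} Mollify $U$, $U_0$ and $F$ in $x$. This does not
increase $R$. Let $V$ be the mollified $U$ or any of its $x$-derivatives. By \eqref{size} and
\eqref{lin}, $|V|_t=O(1+t^{-1/2})$ and $|\partial_tV|_t=O(1+t^{\gamma-1})$. Integrating in time,
every such $V$ is bounded near $t=0$ in $L^1$, and hence also in $L^\infty$. So the mollified $U$
lies in $X$. An estimate that is uniform in the mollification passes to the limit.

\emph{Step 3: the full norm.} The definition of $D$ and the semigroup property give
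\[
|H_\mu(t)*u_0|_t\lesssim R,\qquad
|\partial_xH_\mu(t)*u_0|_t+|H_d(t)*w_0|_t\lesssim\rho R .
\]
By Lemma \ref{heat} with $g=0$, the free terms in \eqref{duh2} contribute $O(R)$ to $N_u$ and $N_w$.

For the other terms, let $\sigma_1=\frac12-\gamma$, $\sigma_2=1-\gamma$ and
$S_i=\sup_tm^{\sigma_i}\hn{g_i}$. Then
\[
S_1\lesssim R+T^{\frac12-\gamma}N_a+N_w,\qquad S_2\lesssim R+T^{1-\gamma}N_u .
\]
If $t\le T$, then \eqref{young} gives
$|f_i(t)|_t\lesssim S_i\int_0^t(t-s)^{-1/2}s^{-\sigma_i}ds\lesssim t^{1/2-\sigma_i}S_i$.
If $t>T$, then $|f_i(t)|_t\le C_TR$ by \eqref{size}. The times $t_*,t',t$ are comparable, and so
are the values of $m$ at these times. Hence Lemma \ref{heat} with $q=1,\infty$ yields
\[
\hn{f_i}+\sqrt m\,\hn{\partial_xf_i}\le m^{\frac12-\sigma_i}(CS_i+C_TR),\qquad t>0 .
\]
It follows that
\begin{equation}\label{uw}
N_u\le C_TR+C\big(T^{\frac12-\gamma}N_a+N_w\big),\qquad N_w\le C_TR+CT^{1-\gamma}N_u .
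\end{equation}

Finally, $a_t=u_x$. For $t\le T$ this gives
$\|a(t)\|_1+\|a(t)\|_\infty\le R+2N_u\int_0^1s^{\gamma-1}ds$, and for $t>T$ we have \eqref{size}.
The H\"older part of $[a]_q$ is at most $m[u_x]_q$, and $m(\hn{u_x}+[u_x]_\infty)\le2N_u$. Hence
$N_a\le C_TR+CN_u$. Together with \eqref{uw}, this gives
$N_u\le C_TR+CT^{1/2-\gamma}N_u$. Choose $T$ with $CT^{1/2-\gamma}\le\frac12$. Then $N_u$, $N_a$
and $N_w$ are all at most $C_TR$.
\end{proof}

From now on $T$ is fixed, and constants may depend on it. The nonlinear terms are handled by the
next lemma.

\begin{lemma}\label{prod}
We have $\hn{fg}\le[f]_\infty\hn g$. If $\phi$ is smooth on $[-\frac12,\frac12]$ and
$[a]_\infty,[\tilde a]_\infty\le\frac12$, then
$[\phi(a)-\phi(\tilde a)]_\infty\lesssim[a-\tilde a]_\infty$. For $U\in X$,
\[
[a]_\infty\lesssim(1+t)^{-\frac12}\|U\|_X,\qquad
[u]_\infty\lesssim\min\{t^{-\frac12},\,\rho(1+t)^{-\frac12}\}\|U\|_X .
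\]
\end{lemma}

\begin{proof}
The product rule for differences gives $[fg]_q\le[f]_\infty[g]_q$. Next,
$\phi(a)-\phi(\tilde a)$ is the product of $a-\tilde a$ and
$\int_0^1\phi'(\tilde a+r(a-\tilde a))dr$, and the latter is bounded in $[\cdot]_\infty$ because
$\phi'$ is Lipschitz. The last two bounds follow from the definition of $X$ and from
$[u]_\infty\le[u_x]_1$.
\end{proof}

For uniqueness we use the classical $L^q$ theory.

\begin{lemma}\label{Lq}
Let $1<q<3$, $\frac1{q^*}=\frac1q-\frac13$ and $f(t)=\int_0^t\partial_xH_\lambda(t-s)*g(s)\,ds$.
Then, uniformly in $\tau>0$,
\[
\|f_x\|_{L^q_\tau}+\tau^{-\frac12}\|f\|_{L^q_\tau}+\|f\|_{L^{q^*}_\tau}\lesssim\|g\|_{L^q_\tau}.
\]
\end{lemma}

The first bound is the parabolic Calder\'on--Zygmund inequality \cite[Chapter IV, \S3]{LSU}. The
other two are Young's inequality and its weak-type version, because
$\|\partial_xH(t)\|_1\lesssim t^{-1/2}$ and $\partial_xH\in L^{3/2,\infty}((0,\infty)\times\R)$.

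\section{Well-posedness for the isentropic system}\label{sec3}

Put $a=v-1$, $b=(1+a)^{-1}-1$ and $K=-p'(1)>0$. Define $\pi$ by $a\pi(a)=p(1)-p(1+a)-Ka$. It is
smooth for $a>-1$, and $\pi(0)=0$. Then \eqref{isen} is the reduced system \eqref{lin} for
$U=(a,u)$ with
\begin{equation}\label{Fisen}
F_1=F_1(U)=\mu b\,u_x+\pi(a)\,a .
\end{equation}

\begin{theorem}\label{fix1}
If $\|U_0\|_D$ is small enough, then \eqref{duh}, \eqref{Fisen} has a solution with
$\|U\|_X\lesssim\|U_0\|_D$.
\end{theorem}

\begin{proof}
Let $\|U\|_X,\|\tilde U\|_X\le\varepsilon\le\frac12$. By Lemma \ref{prod},
$[b]_\infty+[\pi(a)]_\infty\lesssim\varepsilon(1+t)^{-1/2}$, while
$\hn{u_x}+\hn a\lesssim\varepsilon\rho$. The differences of these factors obey the same bounds
with $\|U-\tilde U\|_X$ in place of $\varepsilon$. So
\begin{equation}\label{quad}
\|F(U)\|_Y\lesssim\varepsilon^2,\qquad \|F(U)-F(\tilde U)\|_Y\lesssim\varepsilon\|U-\tilde U\|_X .
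\end{equation}
Let $\Phi(U)$ be the right side of \eqref{duh} with $F=F(U)$. By Lemma \ref{main} and
\eqref{quad}, $\Phi$ is a contraction of the ball of radius $C_0\|U_0\|_D$ in $X$, if $C_0$ is a
large constant and $\|U_0\|_D$ is small.
\end{proof}

The next lemma recovers the $BV$ norm for both systems. For $h>0$ let
$\Delta_hf=f(\cdot+h)-f$. Recall that $\sup_{h>0}h^{-1}\|\Delta_hf\|_1$ is at most $\|f\|_{BV}$.
When it is finite, it equals the total variation of the right-continuous representative of $f$.

\begin{lemma}\label{BV}
Let $|v-1|\le\frac12$, let $v-1$ and $u$ be bounded in $L^1$ for $t\ge0$, and let
$u_x,Z\in L^1_\tau$ for all $\tau$. Let $p$ be smooth with $p'<0$ on $[\frac12,\frac32]$. If
$v_t=u_x$ and $u_t=(\mu u_x/v-p(v)-Z)_x$, with data $(v_0,u_0)$, then
\[
\|\Delta_hv(t)\|_1\lesssim\|\Delta_hv_0\|_1+h\sup_{s\ge0}\|u(s)\|_1
+\int_0^te^{-c(t-s)}\|\Delta_hZ(s)\|_1\,ds .
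\]
\end{lemma}

\begin{proof}
Let $z=\mu\Delta_h\log v$ and $j(t,x)=\int_x^{x+h}u(t,y)\,dy$. The equations give
$z_t=\Delta_h(\mu u_x/v)$ and $j_t=\Delta_h(\mu u_x/v-p(v)-Z)$. By the mean value theorem,
$\Delta_hp(v)=-kz$ for a function $k(t,x)$ with $c\le k\le C$. Therefore
\[
(z-j)_t+k(z-j)=-kj+\Delta_hZ .
\]
For almost every $x$ this implies
\[
|z-j|(t)\le|z-j|(0)+\int_0^te^{-c(t-s)}\big(C|j|+|\Delta_hZ|\big)(s)\,ds .
\]
Integrate in $x$, and use that $\|j\|_1\le h\|u\|_1$ and that $|z|$ is comparable to $|\Delta_hv|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $a_0\in L^1$, we have $\|a_0\|_\infty\le\|a_0\|_{BV}$. With \eqref{data}, this gives
$\|U_0\|_D\lesssim M_1$. Theorem \ref{fix1} provides a solution with $\|U\|_X\lesssim M_1$. This
bound contains \eqref{class} with $\delta=\gamma$. Since $\|u\|_{BV}=\|u_x\|_1$ and
$\rho\lesssim1+t^{\gamma-1/2}$, it also gives, with Lemma \ref{prod}, all of \eqref{est1} except
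the bound on $\|v\|_{BV}$. That bound is Lemma \ref{BV} with $Z=0$.

Let $\tilde U$ be another solution with the same data. A bar denotes the difference of a quantity
computed for $U$ and for $\tilde U$. Let $\tau\le1$ and $\delta\le\gamma$, and let $\tilde C$
denote constants that may depend on $\tilde U$. Interpolation in \eqref{class} gives
$\|\bar u_x\|_{3/2}\le\tilde Ct^{\delta-2/3}$, so $N:=\|\bar u_x\|_{L^{3/2}_\tau}$ is finite. From
$\bar a_t=\bar u_x$ we get $\|\bar a(t)\|_{3/2}\le t^{1/3}N$. Moreover,
\[
|\bar F_1+K\bar a|\le\mu|b|\,|\bar u_x|+\tilde C(1+|\tilde u_x|)|\bar a|
\le CM_1|\bar u_x|+\tilde Ct^{\delta-1}|\bar a| .
\]
Lemma \ref{Lq} with $q=\frac32$ gives $N\le(CM_1+\tilde C\tau^\delta)N$. So $N=0$, and
$U=\tilde U$ on $(0,\tau)$, if $\varepsilon_0$ and then $\tau$ are small. The only smallness used
is $\|a\|_\infty\lesssim M_1$, which holds at all times. Both solutions are continuous in time as
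distributions, so the argument can be restarted at the endpoint of any interval on which they
agree. Hence they agree for all $t$.
\end{proof}

\section{Well-posedness for the polytropic ideal gas}\label{sec4}

Keep $a=v-1$ and $b=v^{-1}-1$, and set
\[
\vartheta=\theta-1,\qquad w=\vartheta+\frac{u^2}{2\cc},\qquad
S=\mu u_x-K\vartheta+Ka,\qquad \sigma=(1+b)S=\frac{\mu u_x-K\theta}{v}+K .
\]
We regard $v,\theta,\vartheta,S,\sigma$ as functions of $U=(a,u,w)$. The last two equations of
\eqref{cons} read $u_t=\sigma_x$ and $\cc w_t=(\kappa\vartheta_x/v+(\sigma-K)u)_x$. So
\eqref{cons} is the system \eqref{lin} with
\begin{equation}\label{Ffull}
F_1=bS+\frac{K}{2\cc}u^2,\qquad F_2=d\,b\,\vartheta_x+\frac1\cc\,u\,(\sigma-d\,u_x).
\end{equation}

We will use the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Temam}: if $u\in L^2_tH^1_x$
and $u_t\in L^2_tH^{-1}_x$ on a bounded time interval, then $u$ is continuous with values in $L^2$
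on its closure. If moreover $u_t=\sigma_x$ with $\sigma\in L^2_{t,x}$, mollification in $x$ gives
$(u^2/2)_t=(\sigma u)_x-\sigma u_x$. Under \eqref{class} this applies away from $t=0$. Hence
\eqref{cons} and \eqref{full} are equivalent for $t>0$.

\begin{theorem}\label{fix2}
If $\|U_0\|_D$ is small enough, then \eqref{duh}, \eqref{Ffull} has a solution with
$\|U\|_X\lesssim\|U_0\|_D$.
\end{theorem}

\begin{proof}
Let $\|U\|_X\le\varepsilon\le\frac12$. Lemma \ref{prod} gives
$\hn{u^2}\lesssim\varepsilon^2\rho(1+t)^{-1/2}$ and $\hn{uu_x}\lesssim\varepsilon^2\rho t^{-1/2}$.
Consequently
\begin{equation}\label{theta}
\hn\vartheta+\hn S+\hn\sigma+\sqrt m\,\hn{\vartheta_x}\lesssim\varepsilon\rho .
\end{equation}
We also have $[b]_\infty\lesssim\varepsilon(1+t)^{-1/2}$, $[u]_\infty\lesssim\varepsilon t^{-1/2}$
and $t\lesssim m(1+t)$. Hence $\|F(U)\|_Y\lesssim\varepsilon^2$. The source $F$ is a polynomial in
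$b,a,u,w,u_x,w_x$ with no constant or linear term, and we have estimated it factor by factor.
Replacing one factor at a time by its difference gives the second bound in \eqref{quad}. So
$\Phi$ is a contraction, as in Theorem \ref{fix1}.
\end{proof}

This solution takes the initial value of the total energy. To get the initial value of $\theta$
we need $u(t)\to u_0$ in $L^2$. This fact and uniqueness both follow from one estimate. For
$\tau\le1$ let $\Sigma_\tau=L^{6/5}_\tau+L^2_\tau$, with the usual norm of a sum, and
\[
\cN(U)=\|u\|_{L^6_\tau}+\|(u_x,w)\|_{L^2_\tau}+\|w_x\|_{\Sigma_\tau}.
\]

\begin{lemma}\label{diff}
Let $U$ and $\tilde U$ be two triples for which \eqref{class} is at most $\Lambda$ on $(0,1)$,
with some $\delta\le\gamma$. Assume that $|a|\le\varepsilon\le\frac12$ and
$\bar a(t)=\int_0^t\bar u_x\,ds$. Let $U'=(a',u',w')$ solve \eqref{lin} with zero data and source
$\bar F=F(U)-F(\tilde U)$, and assume that $a',u'\in L^2_\tau$. Then, for small $\tau$,
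\[
\cN(U')\le(C\varepsilon+o(1))\,\cN(\bar U).
\]
Here $C$ is independent of $\Lambda$ and $\delta$, and $o(1)\to0$ as $\tau\to0$ at a rate that
depends only on $\Lambda$ and $\delta$.
\end{lemma}

\begin{proof}
We may assume that $N=\cN(\bar U)$ is finite. By \eqref{class}, the inequality
$\|f\|_\infty\le\|f_x\|_1$ and interpolation, both triples satisfy
\[
\|u\|_3\le C_\Lambda t^{\frac{2\delta-1}3},\qquad
\|(u_x,S,\sigma)\|_q\le C_\Lambda t^{\delta-1+\frac1{2q}}\ \ (1\le q\le\infty),\qquad
\|\vartheta_x\|_3\le C_\Lambda t^{\frac{\delta-4}3}.
\]
In particular,
\begin{equation}\label{small}
\|u\|_{L^3_\tau}+\|(u_x,\sigma)\|_{L^{3/2}_\tau}=o(1).
\end{equation}
Since $\frac12=\frac13+\frac16$ and $\frac56=\frac13+\frac12=\frac16+\frac23$, H\"older's
inequality gives
\[
\|\overline{u^2}\|_{L^2_\tau}+\|\overline{uu_x}\|_{L^{6/5}_\tau}\le o(1)N .
\]
Also $\|\bar a(t)\|_2\le\sqrt t\,N$. Hence
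$\|\bar S\|_{L^2_\tau}+\|\bar\vartheta_x\|_{\Sigma_\tau}\le(C+o(1))N$. As
$|\bar b|\le C_\Lambda|\bar a|$,
\[
\|\bar b\,\tilde S\|_{L^2_\tau}+\|\bar b\,\tilde\vartheta_x\|_{L^{6/5}_\tau}
\le C_\Lambda\big(\|t^{\delta-\frac12}\|_{L^2(0,\tau)}
+\|t^{\frac\delta3-\frac56}\|_{L^{6/5}(0,\tau)}\big)N=o(1)N .
\]
Now write $\overline{bS}=b\bar S+\bar b\tilde S$ and
$\overline{b\vartheta_x}=b\bar\vartheta_x+\bar b\tilde\vartheta_x$, where $|b|\le2\varepsilon$. We
find $\|\bar\sigma\|_{L^2_\tau}\le(C+o(1))N$, and then
$\|\overline{u\sigma}\|_{L^{6/5}_\tau}\le o(1)N$ by \eqref{small}. Altogether,
\[
\|\bar F_1\|_{L^2_\tau}+\|\bar F_2\|_{\Sigma_\tau}\le(C\varepsilon+o(1))N .
\]
On the other hand, \eqref{duh2} and Lemma \ref{Lq} with $q=\frac65$ and $q=2$ give
\begin{equation}\label{Lqsys}
\begin{aligned}
\|w'\|_{L^2_\tau}+\|w'_x\|_{\Sigma_\tau}&\lesssim\|\bar F_2\|_{\Sigma_\tau}+\|u'\|_{L^2_\tau},\\
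\|u'\|_{L^6_\tau}+\|u'_x\|_{L^2_\tau}+\tau^{-\frac12}\|u'\|_{L^2_\tau}
&\lesssim\|\bar F_1\|_{L^2_\tau}+\|a'\|_{L^2_\tau}+\|w'\|_{L^2_\tau}.
\end{aligned}
\end{equation}
These quantities are finite, and $\|a'\|_{L^2_\tau}\le\tau\|u'_x\|_{L^2_\tau}$. Insert the first
line in the second and absorb the terms in $a'$ and $u'$ for small $\tau$. This gives
$\cN(U')\lesssim\|\bar F_1\|_{L^2_\tau}+\|\bar F_2\|_{\Sigma_\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: construction and estimates.} Let $w_0=\theta_0-1+u_0^2/(2\cc)$. Apply \eqref{data}
to $u_0$ and to a primitive of $\theta_0-1$, and use $\|u_0^2\|_1\le M_2^2$. This gives
$\|U_0\|_D\lesssim M_2$. Let $U$ be given by Theorem \ref{fix2}. The bound $\|U\|_X\lesssim M_2$,
Lemma \ref{prod} and \eqref{theta} give \eqref{class} with $\delta=\gamma$, and all of
\eqref{est2} except the bound on $\|v\|_{BV}$.

For that bound, use Lemma \ref{BV} with $p(v)=K/v$ and $Z=K\vartheta/v$. We have
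\[
\|\Delta_hZ(s)\|_1\lesssim h\|\vartheta_x\|_1+\|\vartheta\|_\infty\|\Delta_hv\|_1
\lesssim M_2(1+s^{\gamma-1})\big(h+\|\Delta_hv(s)\|_1\big).
\]
So the finite number $y=\sup_t\|\Delta_hv(t)\|_1$ satisfies $y\lesssim M_2h+M_2y$. For small $M_2$
this yields $\|v(t)\|_{BV}\lesssim M_2$.

\emph{Step 2: the initial temperature.} We first check that
\begin{equation}\label{free}
\cN\big(0,\ H_\mu(t)*u_0,\ H_d(t)*w_0\big)<\infty .
\end{equation}
For $u_0\in L^2$ this follows from the energy identity and
$\|f\|_6^6\lesssim\|f\|_2^4\|f_x\|_2^2$. For the part $u_0^2/(2\cc)\in L^1$ of $w_0$, use
$\|H(t)\|_2\lesssim t^{-1/4}$ and $\|\partial_xH(t)\|_{6/5}\lesssim t^{-7/12}$. The other part is
$\theta_0-1=g_x$ with $g\in\dot W^{1/3,6/5}$. By the fractional Sobolev embedding, $g$ differs
from an $L^2$ function by a constant. So $\partial_xH(t)*g\in L^2_\tau$, again by the energy
identity. Since $\partial_x^2H(t)$ has mean zero and $L^1$ norm $C/t$, H\"older's inequality gives
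\[
\int_0^\infty\|\partial_x^2H(t)*g\|_{6/5}^{6/5}\,dt
\lesssim\int_\R\int_0^\infty t^{-\frac15}|\partial_x^2H(t,y)|\,dt\;\|g(\cdot-y)-g\|_{6/5}^{6/5}\,dy .
\]
The inner integral is $C|y|^{-7/5}$, so the right side is $C\|g\|_{\dot W^{1/3,6/5}}^{6/5}$. This
proves \eqref{free}.

Let $U^0=(\chi(t)a_0,0,0)$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. For $C_0$ large,
$U^0$ lies in the ball on which $\Phi$ is a contraction. So the iterates $U^{n+1}=\Phi(U^n)$
converge to $U$ in $X$ and satisfy \eqref{class} uniformly in $n$. Their first two components lie
in $L^2_\tau$, and $a^n=a_0+\int_0^tu^n_x\,ds$ for $t\le1$. On $(0,1)$ we have
$F_1(U^0)\in L^2_\tau$ and $F_2(U^0)=0$. Thus \eqref{free} and Lemma \ref{Lq}, used as in
\eqref{Lqsys}, show that $\cN(U^1-U^0)=\cN(U^1)$ is finite. If $\varepsilon_1$ and $\tau$ are
small, Lemma \ref{diff} gives
\[
\cN(U^{n+1}-U^n)\le\tfrac12\,\cN(U^n-U^{n-1}),\qquad n\ge1 .
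\]
Hence $\cN(U)<\infty$.

By \eqref{small} and H\"older's inequality, it follows that $u_x,\vartheta,\sigma\in L^2_\tau$ and
$\vartheta_x\in\Sigma_\tau$. We also have $\vartheta_x\in L^1_\tau$, and
$L^1_\tau\cap\Sigma_\tau\subset L^{6/5}_\tau$. So \eqref{class2} holds for small $\tau$, and then
for all $\tau$ by \eqref{class}. Since $u_t=\sigma_x$, the Lions--Magenes lemma gives
$u(t)\to u_0$ in $L^2$. Therefore $\theta=1+w-u^2/(2\cc)$ tends to $\theta_0$ in distributions,
and $(v,u,\theta)$ is a solution of \eqref{full}.

\emph{Step 3: uniqueness.} Let $\tilde U$ come from another solution with the same data. By
\eqref{class2} and the Lions--Magenes lemma, $\tilde u\in C([0,\tau];L^2)\cap L^6_\tau$. Hence
$\tilde w(t)\to w_0$ in distributions, and $\cN(\tilde U)<\infty$ by \eqref{small}. So $\bar U$
solves \eqref{lin} with zero data and source $\bar F$. Lemma \ref{diff} with $U'=\bar U$ gives
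$\cN(\bar U)\le\frac12\cN(\bar U)$ for small $\tau$, and thus $U=\tilde U$ on $(0,\tau)$.
Restarting as in the proof of Theorem \ref{thm1}, we conclude that the two solutions agree for
all $t$.
\end{proof}

\end{document}
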